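\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TT}{\mathbb T^2}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\mP}{\langle\Phi\rangle}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Stable biharmonic maps from tori to spheres]{Stable biharmonic maps of every degree from tori to spheres}
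\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that, for arbitrary Riemannian metrics on the torus $\TT$ and on the sphere $\Sp$, every homotopy class of maps from $\TT$ to $\Sp$ contains infinitely many proper biharmonic maps which are local minimizers of the bienergy. This includes the classes of degree $\pm1$, which contain no harmonic map by a theorem of Eells and Wood, and it answers a question of Wang, Ou and Yang. Further, for the round metric on the target, we obtain stable proper biharmonic maps from a compact manifold into a Euclidean sphere, which answers a question of Ou.
\end{abstract}

\maketitle

\section{Introduction}

A map $\phi$ from a compact Riemannian manifold into a Riemannian manifold is called biharmonic if it is a critical point of the bienergy
$$
E_2(\phi)=\frac12\int|\tau(\phi)|^2\,v_g,\qquad \tau(\phi)=\trace\nabla\dd\phi .
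$$
This functional goes back to J. Eells and J.H. Sampson \cite{ES65} and to J. Eells and L. Lemaire \cite{EL83}, and its first and second variations were computed by G.Y. Jiang \cite{J86}. Harmonic maps are its absolute minima, and all the other critical points are called proper biharmonic.

One hopes that the bienergy will select distinguished maps in classes where the energy selects none. R. Ambrosie, C. Oniciuc and Y.-L. Ou single out this problem in \cite{AOO}, where they consider polynomial maps between spheres. Their study of quadratic maps was completed in \cite{AO}, and examples of higher degree were given in \cite{A25}. The proper biharmonic quadratic maps turn out to lie in small hyperspheres, so they are null-homotopic.

For homotopy classes, the basic test case comes from the theorem of J. Eells and J.C. Wood \cite{EW76}: no choice of metrics admits a harmonic map of degree $\pm1$ from $\TT$ to $\Sp$. Z.-P. Wang, Y.-L. Ou and H.-C. Yang asked in \cite{WOY} whether these classes contain biharmonic maps, and showed that there are none in a large explicit family. The direct method does not apply, since a bound on the bienergy neither bounds the energy nor prevents bubbling.

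A second problem concerns stability. A proper biharmonic map from a compact manifold into a Euclidean sphere is unstable if its tension field is orthogonal to its image (see \cite{J86}). For the index and nullity of the standard examples from $\TT$ to $\Sp$, see \cite{MOR} and \cite{S26}. After proving further instability results, Y.-L. Ou asked in \cite{Ou} whether a proper biharmonic map from a compact manifold into a Euclidean sphere can ever be stable.

We answer both questions affirmatively, with no assumption on the metrics (see Theorem \ref{main} and Corollary \ref{cor}). Our maps have large energy and exponentially small bienergy. They are almost holomorphic or almost antiholomorphic, alternately, along $n$ parallel circles of the torus, which we call walls. On the necks between the walls they are almost constant. The Hopf differential of such a map is close to a non-zero constant. A non-zero degree is produced by branch points on some of the walls, and there the Hopf differential must vanish. Each branch point therefore costs a definite amount of bienergy. The main observation is that this cost attains its minimum at a finite position relative to the wall, so that the branch points are trapped.

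In the first part of the paper we study this cost (see Lemma \ref{mass}) and solve a finite-dimensional problem for the values of the map on the necks (see Proposition \ref{polygon}). Next, we define a weakly closed class of maps and show that its elements of almost least bienergy are interior points (see Proposition \ref{lower}). In the last part we construct such elements (see Proposition \ref{upper}) and minimize. The paper closes with an Open Problem.

The idea of measuring the interaction between holomorphic and antiholomorphic pieces of an almost harmonic map by its Hopf differential is due to P. Topping \cite{T04}; for related lower bounds on the tension field, see \cite{R21}. Balancing conditions are familiar from gluing constructions such as \cite{K90} and \cite{Tr02}. Lemma \ref{minmax} adapts Birkhoff's min-max argument \cite{B17} to a cyclic configuration space, the setting of \cite{FT02}. Our proofs do not depend on the results of these papers.

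\textbf{Conventions.} All metrics are smooth. We write $z=x+iy$, $\partial=\partial_z$, $\db=\partial_{\bar z}$ and $\Delta=4\partial\db$, and $\bar U_z$ means $\partial\bar U$. Norms and integrals on the domain refer to the flat metric $|\dd z|^2$, and $\tau_0$ is the tension field for this metric. Thus, if $g=\rho|\dd z|^2$, then $E_2=\frac12\int\rho^{-1}|\tau_0|^2$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constant factors.

\section{Biharmonic maps from tori to spheres}

We start from the following non-existence result.

\begin{theorem}[\cite{EW76}]
For any metrics $g$ and $h$, there is no harmonic map $(\TT,g)\to(\Sp,h)$ of degree $\pm1$.
\end{theorem}

In the biharmonic case we will prove

\begin{theorem}\label{main}
Let $g$ and $h$ be any metrics on $\TT$ and $\Sp$, and let $d\in\ZZ$. Then there is a sequence of smooth proper biharmonic maps $(\TT,g)\to(\Sp,h)$ of degree $d$, each of which is a local minimizer of $E_2$ in $W^{2,2}(\TT,\Sp)$. Their energies tend to infinity and their bienergies tend to zero.
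\end{theorem}

The second variation at a local minimizer is non-negative, so we get

\begin{corollary}\label{cor}
Every Riemannian $2$-torus admits infinitely many stable proper biharmonic maps of each degree into the unit Euclidean sphere $\Sp$.
\end{corollary}

From now on $g$, $h$ and $d$ are fixed. By a \emph{chart} we mean a conformal or anticonformal diffeomorphism $u:(\Sp,h)\to\CC\cup\{\infty\}$. In a chart we have $h=\sigma(u)|\dd u|^2$, where
\begin{equation}\label{sigma}
\sigma(u)\asymp\frac{r^2}{(|u-c|^2+r^2)^2}
\end{equation}
for some $c\in\CC$ and $r>0$, with constants depending only on $h$. For a map $\phi$, put $U=u\circ\phi$ and $\Gamma=\partial_u\log\sigma$. The tension field and the Hopf differential $\Phi\,\dd z^2$ of $\phi$ satisfy
\begin{equation}\label{tension}
|\tau_0|=4\sqrt{\sigma(U)}\,|T|,\qquad T=U_{z\bar z}+\Gamma(U)U_zU_{\bar z},\qquad \Phi=\sigma(U)U_z\bar U_z .
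\end{equation}
By direct computation, $|\db\Phi|\lesssim|\tau_0||\dd\phi|$ and, for any holomorphic vector field $Z(u)\partial_u$,
\begin{equation}\label{flux}
\db\big((\sigma Z)(U)\,\bar U_z\big)=(\sigma Z)(U)\,\overline T+\partial_u(\sigma Z)(U)\,|U_{\bar z}|^2 .
\end{equation}
The function $(\sigma Z)(U)\bar U_z$ is the same in all charts of a given orientation.

A chart $v$ is \emph{normal at} $P$ if $v(P)=0$ and $\sigma(v)=1+O(|v|^2)$. For each orientation such a chart exists and is unique up to a rotation. It differs from geodesic normal coordinates by $O(|v|^3)$. The expression
$$
D(P,Q)=\sqrt{\sigma(u(P))\,\sigma(u(Q))}\;|u(P)-u(Q)|^2
$$
does not depend on the chart. It defines a smooth function on $\Sp\times\Sp$, positive off the diagonal, and $D=\dist^2(1+O(\dist^2))$.

Our model for a wall with one branch point is the entire function
$$
w(\zeta)=(\zeta-1)e^\zeta,\qquad w'(\zeta)=\zeta e^\zeta .
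$$
The cost of the branch point will be inversely proportional to the \emph{mass} of a chart $u$, defined by
$$
M(u)=\int_\CC\frac{\sigma(w(\zeta))\,|w'(\zeta)|^2}{|\zeta|^2}.
$$
We note that $M(\bar u)=M(u)$. For $P\ne Q$, let $\mathcal U(P,Q)$ be the set of charts with $u(P)=0$ and $u(Q)=\infty$, and let $M_*(P,Q)$ be the supremum of $M$ on this set.

\begin{lemma}\label{mass}
The supremum $M_*$ is attained and continuous, and $M_*\asymp D^{-1/2}$. If $(P_k,Q_k)\to(P,Q)$ with $P\neq Q$, and if $u_k\in\mathcal U(P_k,Q_k)$ satisfy $M(u_k)\to M_*(P,Q)$, then a subsequence of $u_k$ converges to a chart.
\end{lemma}

\begin{proof}
We have $M=\int_\CC\sigma m$, where $m(u)=\sum_{w(\zeta)=u}|\zeta|^{-2}$. For $k\in\ZZ$, the part of the strip $k\le\im\zeta\le k+1$ outside $[-3,3]^2$ consists of at most two convex sets. On each of them, $\log w$ has derivative with positive real part, and its imaginary part varies by less than $2\pi$. So $w$ is injective there. It follows that, for large $R$, the roots with $|\zeta|>R$ contribute $O(1/R)$ to $m(u)$, uniformly in $u$. Consequently,
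$$
m(u)\lesssim1+|u+1|^{-1},\qquad \lim_{u\to\infty}m(u)=0,\qquad \lim_{u\to0}m(u)=1,
$$
and $m(u)\asymp|u+1|^{-1}$ near $w(0)=-1$. In particular, $M$ is finite and continuous. For small $u\ne0$ there is a root $1+O(u)$. There is also a root of modulus $O(|\log|u||)$, obtained by solving $\zeta=\log(-u)-\log(1-\zeta)$ by contraction. Hence $m(u)-1\gtrsim(\log|u|)^{-2}$ for small $u$.

Now we replace a chart $u$ by $su$, where $s\in\CC^*$. Locally uniformly in $u$, we have $M(su)\to0$ as $s\to\infty$ and $M(su)\to\mathrm{Area}(h)$ as $s\to0$. For small $s$, the region $|s|\le|su|\le2|s|$ has a fixed area, while the region where $|su|$ exceeds a fixed constant has area $O(|s|^2)$. Thus
$$
M(su)-\mathrm{Area}(h)\gtrsim(\log|s|)^{-2}>0 .
$$
So $M_*$ is strictly greater than both limits. This proves all the assertions except the size of $M_*$.

For $u\in\mathcal U(P,Q)$, Equation \eqref{sigma} gives $D(P,Q)^{1/2}\asymp r/(|c|+r)$. Therefore
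$$
M(u)\lesssim1+(|c+1|+r)^{-1}\lesssim D^{-1/2}.
$$
If $D$ is small, we can rescale $u$ so that $c=-1$, and then $M(u)\gtrsim1/r\asymp D^{-1/2}$. Otherwise we use $M_*>\mathrm{Area}(h)$.
\end{proof}

\section{Balanced polygons}

In this section the implicit constants depend only on $h$ and $d$. Let $n$ be even. A \emph{polygon} is a sequence $P=(P_j)_{j\in\ZZ/n}$ of points of $\Sp$ whose \emph{edges} $e_j=D(P_{j-1},P_j)^{1/2}$ are all positive. Let $v_j$ be a normal chart at $P_j$, conformal for even $j$ and anticonformal for odd $j$. We put
$$
b_j^\pm=\frac1{v_j(P_{j\pm1})}\in\CC,\qquad
\beta(P)=\min_{|\omega|=1}\max_j\big|\omega b_j^-+\bar\omega b_j^+\big| .
$$
The function $\beta$ is continuous. We say that $P$ is \emph{balanced, with phase} $\omega$, if $\omega b_j^-+\bar\omega b_j^+=0$ for all $j$.

\begin{lemma}\label{short}
There is $r_0>0$ with the following property. Given $K$, let $n$ be large and let $P$ be a balanced polygon with some edge at most $K/n$. Then the ratio of any two edges is at most $2$, and $\diam P\ne r_0$. If the phase is $1$, then $\diam P>r_0$.
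\end{lemma}

\begin{proof}
As $|b_j^+|=|b_j^-|$, we have $e_{j+1}=e_j(1+O(e_j^2))$ whenever $e_j$ is small. This gives the first assertion. Let $e\le2K/n$ be the largest edge.

In the Euclidean plane, the balancing condition says that the edge vector is multiplied by $\bar\omega^2$ at even vertices and by $\omega^2$ at odd ones. Within distance $O(e)$ of $P_j$, the charts $v_j$ and $v_{j\pm1}$ agree with geodesic normal coordinates at $P_j$, up to Euclidean isometries and errors $O(e^3)$. So, in these coordinates,
\begin{equation}\label{second}
P_{j+2}+P_{j-2}=O(e^3),\qquad\text{and}\qquad P_{j+1}+P_{j-1}=O(e^3)\ \text{ if }\omega=1 .
\end{equation}
Choose $r_0$ so that $\dist^2(Q,\cdot)$ has Hessian at least $1$ on the ball of radius $2r_0$ about any point $Q$, and suppose that $\diam P\le r_0$. At the even vertex $P_j$ farthest from $P_0$, convexity and \eqref{second} give $\dist(P_j,P_{j+2})^2\lesssim e^3$. By \eqref{second}, this distance changes by $O(e^3)$ when $j$ increases by $2$. Hence $\diam P\lesssim ne^{3/2}+n^2e^3+e$, and so $\diam P<r_0$ for large $n$. If $\omega=1$, the same argument at the farthest vertex gives $e^2\lesssim e^3$, which is impossible.
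\end{proof}

\begin{lemma}\label{minmax}
There is $K_0$ such that, for every large even $n$, there exists a balanced polygon with phase $1$ and with some edge at most $K_0/n$.
\end{lemma}

\begin{proof}
The function $\Pi=\prod_jD(P_{j-1},P_j)$ is smooth on $(\Sp)^n$, and the derivative $\partial_{v_j}\log\Pi$ at a polygon is $-b_j^--b_j^+$. So it suffices to find a critical value of $\Pi$ in $(0,(K_0/n)^{2n}]$.

We identify $\Sp$ with the round sphere, whose chordal distance is comparable with $D^{1/2}$. Let $\Sigma=\{s\in[0,2\pi]^n:\sum s_j=2\pi\}$. To $(s,\theta)\in\Sigma\times[0,\pi]$ we associate the $n$ points on the parallel of colatitude $\theta$ which start on a fixed meridian and have longitude increments $s_j$. By the inequality of the means, $\Pi\le(K_0/n)^{2n}$ on this family, for some $K_0$ independent of $n$.

Suppose that there is no critical value as above, and let $\epsilon\ll1/n$. The gradient flow gives an isotopy, with time in $[0,1]$, which does not increase $\Pi$, fixes $\{\Pi\le\epsilon^{2n}/2\}$, and moves our family into $\{\Pi\le\epsilon^{2n}\}$. We restrict $\theta$ to $[\theta_0,\pi-\theta_0]$, with $\theta_0>0$ so small that $\Pi\le\epsilon^{2n}/2$ at both ends. Consider the map
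$$
\operatorname{int}\Sigma\times[\theta_0,\pi-\theta_0]\times[0,1]\longrightarrow\RR^{n-1}
$$
given by the logarithms of the ratios of the chords of the deformed polygon to its first chord. Near $\partial\Sigma$ the polygons do not move, and this map stays away from $0$. Indeed, either one chord is much shorter than another, or $s$ is near a vertex of $\Sigma$ and one chord is almost the sum of the others. At time $0$ the map does not depend on $\theta$, and its only zero is the barycenter of $\Sigma$, which is non-degenerate.

Hence the preimage of a generic value near $0$ is a compact surface $S$ with corners. The polygons in $S$ have comparable edges, so these edges are $O(1/n)$. Joining consecutive vertices by short round geodesics, we get a map $S\times\mathbb S^1\to\Sp$. Its restriction to $\partial S\times\mathbb S^1$ must have degree zero modulo $2$. However, the part of $\partial S$ at time $0$ is a single arc of almost regular polygons, which sweeps out the sphere once. The rest of $\partial S$ consists of loops of length $O(n\epsilon)$, which can be contracted simultaneously to their base points. So the degree is odd, and we have a contradiction.
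\end{proof}

We now choose the walls that will carry branch points. Let
$$
J=\{0,4,\dots,8d-4\}\ \text{ if }d>0,\qquad J=\{1,5,\dots,8|d|-3\}\ \text{ if }d<0,\qquad J=\{0,5\}\ \text{ if }d=0,
$$
and fix signs $\ep_j=\pm1$, $j\in J$, with sum zero. Then $\sum_{j\in J}(-1)^j=2d$ and, for large $n$, the elements of $J$ are at least $4$ apart in $\ZZ/n$.

A \emph{marked polygon} is a polygon together with charts $\tilde u_j$, $j\in J$, where $\tilde u_j\in\mathcal U(P_{j-1},P_j)$ if $\ep_j=1$ and $\tilde u_j\in\mathcal U(P_j,P_{j-1})$ if $\ep_j=-1$. Its \emph{cost} is
$$
W=\Big(\prod_je_j\Big)^{4/n}\sum_{j\in J}\frac1{M(\tilde u_j)} .
$$

\begin{proposition}\label{polygon}
There exist an even integer $n$, a compact set $\mathcal P$ of polygons and $\eta\in(0,1)$ with the following properties. The cost attains a minimum $W_*>0$ among the balanced marked polygons with $P\in\mathcal P$. Moreover, the marked polygons with
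$$
P\in\mathcal P,\qquad\beta(P)\le\eta,\qquad W\le(1+\eta)W_*
$$
form a compact set $\mathcal Q$, and for all of them $P$ lies in the interior of $\mathcal P$.
\end{proposition}

\begin{proof}
We take $K$ much larger than $K_0$, then $n$ large, and we put
$$
\mathcal P=\{P:\ r_0/(4n)\le e_j\le K/n\text{ for all }j,\ \ \diam P\ge r_0\}.
$$
By Lemma \ref{short}, a balanced polygon in $\mathcal P$ has diameter greater than $r_0$ and all its edges are at least $r_0/(2n)$. So it can lie on $\partial\mathcal P$ only if some edge equals $K/n$. Also, $\mathcal P$ contains the polygon of Lemma \ref{minmax}.

By Lemma \ref{mass}, the least cost over all markings is a continuous function of $P$, and it is comparable with $e^5$ when all the edges are comparable with $e$. Thus $W_*$ is attained and, as $K\gg K_0$, only in the interior of $\mathcal P$. By Lemma \ref{mass} again, any sequence of marked polygons with $P\in\mathcal P$, $\beta\to0$ and $\limsup W\le W_*$ has a subsequence converging to a minimizer. The conclusion follows for small $\eta$.
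\end{proof}

\section{A class of almost harmonic maps}

We fix $n$, $\mathcal P$ and $\eta$ as in Proposition \ref{polygon}. First, we choose a coordinate in which the walls are very long.

\begin{lemma}\label{coord}
Let $X_0>0$. After a homothetic change of $g$, we can write $\TT=\CC/(2\pi i\ZZ+\varpi\ZZ)$ and $g=\rho|\dd z|^2$, with $\max\rho=1$ and $0<X:=\re\varpi<X_0$, so that the following holds. For each $\alpha\in\RR$ there are $x_0\in\RR$, points $a_j^\infty\in\CC$, $j\in J$, and a sequence of integers $N\to\infty$ such that
$$
\re a_j^\infty=x_0+\frac{jX}n,\qquad\rho(a_j^\infty)>\frac1{1+\eta/4},\qquad N\im\varpi-\sum_{j\in J}\ep_j\im a_j^\infty\to\alpha\pmod{2\pi}.
$$
\end{lemma}

\begin{proof}
In this proof, distances refer to a fixed flat metric conformal to $g$. Choose a ball $B(p,3r)$ on which the conformal factor exceeds its maximum divided by $1+\eta/4$. Each primitive lattice vector determines a linear coordinate $z$ in which this vector is $2\pi i$. We take the vector very long and almost perpendicular to a fixed irrational direction. Then $X<X_0$, the translation by $X$ has length less than $r/2$, and the line $\RR X$ is $r/2$-dense in the torus. So every tail of the sequence $(NX)$ is $r$-dense.

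On the torus we have $i(N\im\varpi-\alpha)=-NX-i\alpha$. Hence, along a sequence of integers, $N\im\varpi-\alpha\to\alpha'$ modulo $2\pi$, where $i\alpha'$ is within distance $r$ of $0$ in the torus. We put $a_j^\infty=p+jX/n$, and then add $i\ep_j\alpha'$ to one of these points.
\end{proof}

Homotheties do not affect Theorem \ref{main}. We will choose a large constant $\Lambda$, then a small $X_0<1$, and then a small $\delta>0$. Finally, the integer $N$ will tend to infinity. Unless stated otherwise, implicit constants may depend on everything except $N$. We write $O^*(a)$ for $O(N^Ca)$, with $C$ independent of $N$. Put
$$
L=\frac Xn,\qquad\ell=\frac L{1000},\qquad\vs=e^{-N\ell},\qquad t=\exp\Big(-NL+\frac Ln\sum_{j\in J}j\ep_j\Big)\asymp\vs^{1000}.
$$

We work on the cylinder $\CC/2\pi i\ZZ$, where $z-a$ is represented with imaginary part in $[-\pi,\pi]$. Given $x_0\in\RR$, let $x_j=x_0+jL$ and $S_j(c)=\{|x-x_j|\le c\ell\}$. The $j$-th \emph{wall} is $S_j(5)$, and the $j$-th \emph{neck} is $\{x_j+\ell\le x\le x_{j+1}-\ell\}$.

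The theta function
$$
\vartheta(z)=(1-e^z)\prod_{k\ge1}(1-e^{z-k\varpi})(1-e^{-z-k\varpi})
$$
has simple zeros at the lattice points and satisfies $\vartheta(z+\varpi)=-e^{z+\varpi}\vartheta(z)$. Given points $a_j$, $j\in J$, with $|\re a_j-x_j|\le\ell/2$, we define
$$
f_j(z)=t^je^{N(z-x_0)}\prod_{k\in J}\vartheta(z-a_k)^{\ep_k}\quad(0\le j<n),\qquad f_{j+n}(z+\varpi)=f_j(z).
$$
Then $f_{j+1}=t_jf_j$, where
\begin{equation}\label{tj}
t_0=\dots=t_{n-2}=t,\qquad t_{n-1}=t^{1-n}\exp\Big(-N\varpi+\sum_{k\in J}\ep_ka_k\Big).
\end{equation}
Away from the zeros and poles, $|f_j|\asymp e^{N(x-x_j)}$ and $f_j'/f_j=N+O(1)$. For $j\in J$ and $|x-x_j|\le3L$,
\begin{equation}\label{fj}
|f_j|\asymp e^{N(x-x_j)}|z-a_j|^{\ep_j},\qquad\frac{f_j'}{f_j}=N+\frac{\ep_j}{z-a_j}+O(1).
\end{equation}
Put $\lambda_j=\ep_j(f_j^{\ep_j})'(a_j)/(eN)$. We will always have $|\lambda_j|\asymp1$. In this case $\ep_jN(\re a_j-x_j)=\log N+O(1)$, so $|t_{n-1}|/t\to1$. Also, locally uniformly in $\zeta$,
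\begin{equation}\label{model}
f_j^{\ep_j}\big(a_j+\ep_j(\zeta-1)/N\big)=\lambda_jw(\zeta)+o(1).
\end{equation}

Next, let $P\in\mathcal P$ and let $u_j\in\mathcal U(P_{j-1},P_j)$ have the same orientation as $v_j$. There are $\gamma_j,\gamma_j'\in\CC^*$ such that
\begin{equation}\label{charts}
\frac1{v_j}=\frac{u_j}{\gamma_j}+b_j^-,\qquad\frac1{\overline{v_j}}=\frac1{\gamma_{j+1}'u_{j+1}}+\overline{b_j^+},\qquad|\gamma_j\gamma_j'|=e_j^2 .
\end{equation}
The last equality follows by computing $D$ in the chart $u_j$. If $u_j$ is multiplied by a constant, then $\gamma_j$ is multiplied and $\gamma_j'$ is divided by the same constant. The charts $\tilde u_j=u_j^{\ep_j}/\lambda_j$ form a marking of $P$.

Suppose that this marked polygon lies in $\mathcal Q$ and that
\begin{equation}\label{normal}
|\gamma_0|=1,\qquad|\gamma_j\gamma_{j+1}'|=\Big(\prod_ke_k\Big)^{2/n}\quad\text{for all }j .
\end{equation}
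Since $\mathcal Q$ is compact, we can fix $\Lambda$ so that this implies that $|\gamma_j|$, $|\lambda_j|$ and $(\prod e_k)^{2/n}$ all lie in $[2/\Lambda,\Lambda/2]$.

A \emph{datum} is a choice of $x_0$, $(a_j)$, $P\in\mathcal P$ and $(u_j)$ as above, with all $|\gamma_j|$ and $|\lambda_j|$ in $[1/\Lambda,\Lambda]$. Let $\mP$ be the mean value of $\Phi$ on the torus. We denote by $\mathcal K_N$ the set of maps $\phi\in W^{2,2}(\TT,\Sp)$ which satisfy, for some datum and with $U_j=u_j\circ\phi$,
\begin{itemize}
\item[(K1)] $|U_j-f_j|\le\delta\,(|f_j|+|f_j'|/N)$ on the $j$-th wall, where $U_j$ and $f_j$ are replaced by their reciprocals if $j\in J$ and $\ep_j=-1$;
\item[(K2)] $\dist(\phi,P_j)\le\vs^{1/2}$ on the $j$-th neck;
\item[(K3)] $\Lambda^{-1}N^2t\le|\mP|\le\Lambda N^2t$.
\end{itemize}
Translating a datum by $\varpi$ only multiplies the $f_j$ and the $u_j$ by a unimodular constant. So we may take $x_0\in[0,X]$, and then the data form a compact set. Weak convergence in $W^{2,2}$ implies convergence in $C^0$ and in $W^{1,4}$, and therefore $\mathcal K_N$ is weakly sequentially closed. If (K1)--(K3) hold strictly for some datum, then $\phi$ is an interior point of $\mathcal K_N$.

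The substitution $z\mapsto-z$, $u_j\mapsto1/u_j$, $f_j\mapsto1/f_j$ reverses the order of the walls and exchanges zeros and poles. For this reason, \emph{arguments on a single wall will be written only for walls without a pole}.

\begin{lemma}\label{basic}
Let $\delta$ be small and $N$ large. If $\phi$ satisfies \textup{(K1)} and \textup{(K2)}, then it has degree $d$ and energy $\gtrsim N$. If also $\|\tau_0\|_{L^2}\lesssim Nt$, then
$$
\|\phi\|_{W^{2,2}}=O^*(1),\qquad\|\Phi-\mP\|_{L^1}=o(N^2t),\qquad\|\Phi-\mP\|_{L^2}=O^*(t).
$$
\end{lemma}

\begin{proof}
Let $N_j=N+O(1)$ be the common winding number of $f_j$ and $f_{j+1}$ around the $j$-th neck. Then $|N_j-N_{j-1}|$ is $1$ for $j\in J$ and $0$ otherwise. A point away from the vertices of $P$ has no preimage in the necks. By (K1) and the argument principle, the local degree over it on the $j$-th wall is
$$
(-1)^j\max(N_{j-1},N_j)=\tfrac12(-1)^j\big(N_{j-1}+N_j+|N_j-N_{j-1}|\big).
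$$
The sum is $\frac12\sum_{j\in J}(-1)^j=d$. As each wall covers an area $\gtrsim N$, the energy is $\gtrsim N$.

We embed $(\Sp,h)$ isometrically in a Euclidean space, so that $|\Delta\phi|\le|\tau_0|+C|\nabla\phi|^2$. On a wall, the spherical derivative of $f_j$ is $O(N)$. Hence $\osc_B\phi\le C\delta$ on each disc $B$ of radius $\delta/N$, with $C$ independent of $\delta$. For small $\delta$, the usual estimates for maps of small oscillation give, on the concentric disc $B'$ of half the radius,
$$
\int_{B'}|\nabla\phi|^2\lesssim(\osc_B\phi)^2+N^{-2}\int_B|\tau_0|^2,\qquad\int_{B'}|\nabla^2\phi|^2+|\nabla\phi|^4\lesssim N^2+\int_B|\tau_0|^2 .
$$
The first follows by testing with $\phi-\phi(z_0)$, $z_0\in B$, times a cut-off. The second follows from the localized inequality $\|\nabla\phi\|_{L^4}^2\lesssim\osc\phi\,\|\nabla^2\phi\|_{L^2}$ by absorption.

At distance more than $N^{-1/2}$ from the circles $x=x_j$, the oscillation is $O^*(e^{-\sqrt N})$. Summing over the discs, we get $\|\nabla\phi\|_{L^2}^2\lesssim N^{3/2}$ and $\|\phi\|_{W^{2,2}}=O^*(1)$. Thus $\|\db\Phi\|_{L^1}\lesssim N^{7/4}t$ and $\|\db\Phi\|_{L^{4/3}}=O^*(t)$. The Cauchy kernel of the torus lies in $L^{4/3}$, so Young's inequality concludes the proof.
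\end{proof}

\section{A lower bound for the bienergy}

\begin{proposition}\label{lower}
Let $X_0$ and then $\delta$ be small enough. Suppose that, for a sequence $N\to\infty$, the maps $\phi=\phi_N\in\mathcal K_N$ satisfy
\begin{equation}\label{level}
E_2(\phi)\le8\pi^2(1+\eta)W_*N^2t^2 .
\end{equation}
Then, along a subsequence, $\phi_N$ is an interior point of $\mathcal K_N$ and $E_2(\phi_N)>0$.
\end{proposition}

\begin{proof}
Since $\rho\le1$, we have $\|\tau_0\|_{L^2}^2\le16\pi^2(1+\eta)W_*N^2t^2$. By Lemma \ref{basic} and (K3), $\|\Phi\|_{L^2}=O^*(t)$. We pass to subsequences freely, so that the data and all bounded sequences of constants converge. We split the proof into six steps.

\textit{Step 1: the walls.} On $S_j(5)$, the function $U=U_j$ satisfies $|U|\lesssim\vs^{-5}$. As $\sigma(U)\asymp(1+|U|)^{-4}$ and $|\Gamma(U)|\lesssim(1+|U|)^{-1}$, Equation \eqref{tension} gives $\|\Delta U\|_{L^2}=O^*(t\vs^{-15})$. Solving a Dirichlet problem, we write $U=U^0+U^1$, where $U^0$ is harmonic and $\|U^1\|_{W^{2,2}}=O^*(t\vs^{-15})$.

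The functions $A=\partial U^0$ and $B=\partial\overline{U^0}$ are holomorphic. The weight in (K1) is $\gtrsim\vs^5$ and varies by a bounded factor on discs of radius $1/N$. The gradient estimate for $U^0-f_j$ then gives
$$
|A-f_j'|+|B|\le C\delta\,(N|f_j|+|f_j'|)\qquad\text{on }S_j(4.5),
$$
with $C$ independent of $\delta$. Outside the disc $|z-a_j|<2/N$, which is present only for $j\in J$, we have $N|f_j|/3\le|f_j'|\le2N|f_j|$. So $|A|\gtrsim\vs^5$ there, if $\delta$ is small.

From $U_z\bar U_z=\Phi/\sigma(U)$ we get $\|AB\|_{L^2(S_j(4.5))}=O^*(t\vs^{-20})$. As $AB$ is holomorphic, this bound holds pointwise on $S_j(4.25)$. Thus $B=O^*(t\vs^{-25})$ outside the disc, and also inside it by the maximum principle. We conclude that there is a holomorphic function $H_j$ with
\begin{equation}\label{holo}
\|U_j-H_j\|_{W^{2,2}(S_j(4))}\lesssim t^{0.9}.
\end{equation}

Outside the disc we have $|H_j-f_j|\le4\delta|f_j|$. By Rouch\'e's theorem, for $j\in J$ the function $H_j$ has exactly one zero, and it lies in the disc. We replace each $a_j$ by this zero. This changes the functions $f_k$ by factors tending to $1$ away from their zeros and poles, and it preserves $|\lambda_j|\asymp1$. Now $H_j/f_j$ and its reciprocal are holomorphic and bounded. So $H_j/f_j$ converges, locally uniformly in the interior of $S_j(4)$, to a holomorphic function $q_j$ without zeros. We have $|q_j-1|\le4\delta$.

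\textit{Step 2: the necks.} On the $j$-th neck put $V=v_j\circ\phi$. Then $|V|\lesssim\vs^{1/2}$ and, as the chart is normal,
\begin{equation}\label{lapV}
|\Delta V|\le2|\tau_0|+O(\vs^{1/2})|\Phi| .
\end{equation}
So $V=V^0+V^1$, with $V^0$ harmonic and $\|V^1\|_{W^{2,2}}=O^*(t)$. From now on, $A=\partial V^0$ and $B=\partial\overline{V^0}$. Both are $O(\vs^{1/2})$ on compact subsets of the interior of the neck. On such sets $\|AB-\Phi\|_{L^1}=O^*(t\vs^{1/2})$, so Lemma \ref{basic} and (K3) give, locally uniformly,
\begin{equation}\label{AB}
AB=\mP(1+o(1)).
\end{equation}
By \eqref{charts}, \eqref{holo} and interior estimates, near the two ends of the neck we have
\begin{equation}\label{ends}
\begin{aligned}
\frac A{(1/f_j)'}&=\frac{\gamma_j}{q_j}+o(1),& V&=-\frac AN(1+o(1))&&\text{for }2\ell\le x-x_j\le3\ell,\\
\frac B{f_{j+1}'}&=\gamma_{j+1}'q_{j+1}+o(1),\quad& \overline V&=\frac BN(1+o(1))&&\text{for }2\ell\le x_{j+1}-x\le3\ell .
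\end{aligned}
\end{equation}

\textit{Step 3: the functions $q_j$ are constant.} By \eqref{AB}, the product of $A/(1/f_j)'$ and $B/f_{j+1}'$ is $-(1+o(1))\mP/(N^2t_j)$, which tends to a non-zero constant. So each of these two holomorphic functions is bounded near both ends of the neck. By the maximum principle, it is bounded between the ends as well.

Passing to the limit, we see that $q_j$ continues across the neck, holomorphically and without zeros, to a constant multiple of $q_{j+1}$. Hence the forms $\dd\log q_j$ define a holomorphic $1$-form on the torus. Its period along a wall vanishes, since $|q_j-1|<1$. Therefore the form is zero.

We divide $u_j$ and $H_j$ by the constant $q_j$, so that now $q_j=1$. Then, for $x_j+2\ell\le x\le x_{j+1}-2\ell$,
\begin{equation}\label{tails}
A=\gamma_j(1/f_j)'(1+o(1)),\qquad B=\gamma_{j+1}'f_{j+1}'(1+o(1)).
\end{equation}
Using \eqref{AB} and then multiplying over $j$, we obtain from \eqref{charts}
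\begin{equation}\label{size}
\lim\frac{|\mP|}{N^2t}=\lim|\gamma_j\gamma_{j+1}'|=\lim\Big(\prod_ke_k\Big)^{2/n}.
\end{equation}

\textit{Step 4: the cost of a branch point.} Let $j\in J$ and $H=H_j$. By \eqref{model}, $H'$ has a zero $p$ with $N(p-a_j)\to-1$. Put $s=\sigma(U)\bar U_z$. By \eqref{holo}, and by \eqref{flux} with $Z=1$, on $S_j(3)$ we have
$$
\Phi=H's,\qquad\db s=\sigma(U)\overline T,
$$
up to errors which are $O(t^{1.8})$ in $L^1$. Let $\chi$ be a fixed cut-off function, translated so that it equals $1$ near $p$ and is supported in $|z-p|<\ell$. As $H'/(z-p)$ is holomorphic,
$$
\int\frac{\db\chi}{z-p}\,H's=-\int\chi\,\frac{H'}{z-p}\,\db s .
$$
By Lemma \ref{basic}, the left hand side is $-\pi\mP+o(N^2t)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(1+o(1))\,\pi^2|\mP|^2\le\frac1{16}\int_{S_j(3)}|\tau_0|^2\cdot\int_{|z-p|<\ell}\frac{\sigma(H)|H'|^2}{|z-p|^2}.
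\end{equation}

The last integral equals $N^2(M(\tilde u_j)+o(1))$. Indeed, on $|z-p|\le R/N$ we can use \eqref{model}. Outside this disc we have $\sigma(H)|H'|^2\lesssim N^2|f_j|^2/(1+|f_j|^2)^2$ and $\partial_x\log|f_j|\ge N/2$, for large $R$. So the integral of $\sigma(H)|H'|^2$ along any horizontal segment there is $O(N)$, and this region contributes $O(N^2/R)$.

Let $W$ be the cost of the limit marked polygon. Summing over $j\in J$ and using \eqref{size}, we get
\begin{equation}\label{lowerW}
\liminf\frac{\|\tau_0\|_{L^2}^2}{N^2t^2}\ge16\pi^2W .
\end{equation}
In particular $E_2(\phi_N)>0$, and $W\le(1+\eta)W_*$.

\textit{Step 5: balancing.} In this step, $\approx$ means equality up to an error at most $C\|\tau_0\|_{L^1}+o(Nt)$, where $C$ depends only on $h$ and $\mathcal P$. By \eqref{lapV}, there is $\mu\in\CC$ such that the mean of $V_x$ on each circle $x=\mathrm{const}$ of the $j$-th neck is $\approx\mu$.

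Consider the holomorphic vector field $Z=(1-b_j^-v_j)^2\partial_{v_j}$, which has a double zero at $P_{j-1}$. By \eqref{flux} and \eqref{holo}, the means of $(\sigma Z)(U)\bar U_z$ over the two annuli $2\ell\le\pm(x-x_j)\le3\ell$ differ by $\approx0$. We compute them by \eqref{AB} and \eqref{ends}. On the left annulus, the double zero makes the mean $O^*(t\vs^2)$. On the right annulus, the function equals $(1-2b_j^-V+O(|V|^2))\bar V_z$, and $VB=-(1+o(1))\mP/N$. The remaining terms with a factor $V$ have mean $O^*(t\vs^2)$. Hence
$$
\frac{\bar\mu}2+\frac{2b_j^-\mP}N\approx0 .
$$
On the next wall we use the chart $\overline{v_j}$ and the analogous field with a double zero at $P_{j+1}$. On the left annulus of that wall, the function equals $(1-2\overline{b_j^+}\,\overline V+O(|V|^2))V_z$. We get
$$
\frac\mu2-\frac{2\overline{b_j^+}\mP}N\approx0 .
$$
Eliminating $\mu$, we find $(\mP b_j^-+\overline{\mP}b_j^+)/N\approx0$.

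Now $\|\tau_0\|_{L^1}\le\sqrt{2\pi X}\,\|\tau_0\|_{L^2}$. By \eqref{level} and \eqref{size}, the limit polygon satisfies $\beta(P)\le C_1\sqrt X$, where $C_1$ depends only on $h$, $\mathcal P$ and $W_*$. We choose $X_0$ so that $C_1\sqrt{X_0}\le\eta$. Then the limit marked polygon belongs to $\mathcal Q$, and its polygon lies in the interior of $\mathcal P$.

\textit{Step 6: a better datum.} Choose a point $z_j$ on the middle circle of the $j$-th neck, and let $\hat P_j=\phi(z_j)$. We integrate \eqref{tails} from $z_j$, first along this circle and then horizontally. We find that $V-V(z_j)=O(\vs^2)$ on the region where \eqref{tails} holds, and that
\begin{equation}\label{recenter}
V-V(z_j)=\frac{\gamma_j}{f_j}(1+o(1))\qquad\text{for }2\ell\le x-x_j\le6\ell .
\end{equation}
The analogous formula holds at the other end. Comparing \eqref{recenter} with (K1) at $x=x_j+5\ell$, we get $\dist(\hat P_j,P_j)\lesssim\vs^5$. In particular, $\hat P\in\mathcal P$.

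Choose $\hat u_j\in\mathcal U(\hat P_{j-1},\hat P_j)$ which differs from $u_j$ by a M\"obius transformation $O(\vs^5)$-close to the identity. Then
$$
|\hat u_j\circ\phi-f_j|=o(1)\,(|f_j|+|f_j'|/N)\qquad\text{on }S_j(6).
$$
On $S_j(3)$ this follows from \eqref{holo} and $H_j/f_j\to1$, and on the rest of $S_j(6)$ it follows from \eqref{recenter}. Also, $\dist(\phi,\hat P_j)\lesssim\vs$ within distance $O(1/N)$ of the $j$-th neck.

Finally, we move $x_0$ by $O(1/N)$. This multiplies all the $f_j$ by one positive constant, and we multiply all the $\hat u_j$ by the same constant. The marking does not change, and we can arrange $|\gamma_0|=1$. By \eqref{size}, condition \eqref{normal} holds in the limit. By the choice of $\Lambda$, for large $N$ we have obtained a datum for which (K1)--(K3) hold strictly.
\end{proof}

\section{Existence of local minimizers}

\begin{proposition}\label{upper}
For a sequence $N\to\infty$, the class $\mathcal K_N$ contains a map satisfying \eqref{level}.
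\end{proposition}

\begin{proof}
We construct a map for which \eqref{CS} is almost an equality. Let $\chi:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\textit{Step 1: the datum.} Let $P$ be a balanced polygon at which $W_*$ is attained, and let $\omega$ be its phase. The product $\prod\gamma_j\gamma_j'$ does not depend on the choice of the $u_j$. We apply Lemma \ref{coord} with $\alpha=\arg(\bar\omega^n\prod\gamma_j\gamma_j')$.

If $a_j\to a_j^\infty$, then by \eqref{tj} there is an $n$-th root $\kappa$ of $\prod\gamma_j\gamma_j't_j$ such that
\begin{equation}\label{kappa}
\kappa/t\to\omega\Big(\prod_ke_k\Big)^{2/n}.
\end{equation}
We fix $u_0$ with $|\gamma_0|=1$ and choose $u_1,\dots,u_{n-1}$ successively, so that
\begin{equation}\label{match}
-\gamma_j\gamma_{j+1}'t_j=\kappa\qquad\text{for all }j\in\ZZ/n .
\end{equation}
The last of these equations holds by the choice of $\kappa$. The charts $u_j$ converge, and their limits do not depend on the way in which $a_j\to a_j^\infty$. The same is true of the non-zero limit of $N\lambda_je^{-\ep_jN(a_j-x_j)}$. So we can choose $a_j=a_j^\infty+O(N^{-1}\log N)$ such that $\lambda_j$ has any prescribed non-zero limit. We do this so that each $\tilde u_j$ tends to a chart of maximal mass. The limit marked polygon has cost $W_*$ and satisfies \eqref{normal}. So we have a datum for large $N$.

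We put $\mu_j=-4N\overline{\kappa b_j^-}$ and $\mu_j'=4N\kappa\overline{b_j^+}$. As $P$ is balanced, \eqref{kappa} gives
\begin{equation}\label{slopes}
\mu_j-\mu_j'=o(Nt).
\end{equation}

\textit{Step 2: the prescribed Hopf differential.} For each wall we will define a small holomorphic modification $H_j$ of $f_j$, and a smooth function $\Psi_j$ on $S_j(5)$. We write
$$
\Psi_j=\kappa\,\theta_j\,(H_j'/H_j)^2 .
$$
We will also define smooth functions $G_j^\pm$ on $S_j(5)\setminus B_j$. Here $B_j$ is a disc of radius $O(1/N)$ if $j\in J$, and it is empty otherwise. These functions will satisfy
\begin{equation}\label{Gends}
G_j^+=\frac{H_{j+1}}{t_j}\ \text{ for }x\ge x_j+\ell,\qquad G_j^-=\frac1{t_{j-1}H_{j-1}}\ \text{ for }x\le x_j-\ell .
\end{equation}
Moreover, with $\mathcal E_j^\pm=\theta_j(H_j^{\pm1})'-\partial G_j^\pm$, we will have
\begin{equation}\label{Gest}
\begin{gathered}
|G_j^\pm|\lesssim\log N+|H_j|^{\pm1},\qquad\|\mathcal E_j^\pm\|_{L^1}\lesssim\log N,\\
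\mathcal E_j^\pm\text{ is a constant of size }O(\log N)\text{ for }\pm(x-x_j)\ge\ell .
\end{gathered}
\end{equation}

First, let $j\in J$. We put $H_j=f_j$. Let $p$ be the zero of $f_j'$ near $a_j$, which is its only zero on the wall, and let $\zeta=N(z-p)$. Let $\tilde\sigma$ and $M_j$ be the conformal factor and the mass of the limit of $\tilde u_j$. Cutting off and renormalizing the function $\pi\tilde\sigma(w)|w'|^2/(M_j\bar\zeta)$, we find $\nu\in C_c^\infty(\CC\setminus\{0\})$ with
\begin{equation}\label{nu}
\int\frac\nu\zeta=\pi,\qquad\int\frac{|\nu|^2}{\tilde\sigma(w)|w'|^2}\le\Big(1+\frac\eta4\Big)\frac{\pi^2}{M_j}.
\end{equation}
We define $\Psi_j=\kappa N^2\psi$, where
$$
\psi=\frac1{2\pi N}\int_\CC\nu(\xi)\Big(\coth\frac{\zeta-\xi}{2N}+\coth\frac\xi{2N}\Big)\,\dd^2\xi .
$$
Then $\partial_{\bar\zeta}\psi=\nu$ and $\psi(p)=0$. As $\psi$ is holomorphic near $p$, the function $\Psi_j/H_j'$ is smooth. Let $B_j=\{|\zeta|\le R\}$, with $R$ fixed and large. For $|x-x_j|\le3L$ and outside $B_j$, the functions $\psi$ and $\theta_j$ are holomorphic and equal to $1+O(1/|\zeta|)$. There, by \eqref{fj}, $|f_j|\asymp|\zeta e^\zeta|$, and so
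$$
(\theta_j-1)(f_j^{\pm1})'=Ne^{\pm\zeta}m_\pm,
$$
with $m_\pm$ holomorphic and bounded.

On the circle $\re\zeta=\pm2R$, Cauchy's estimate gives $|m_\pm'|\lesssim1/|z-p|$. Integrating by parts, we see that the integral of $Ne^{\pm\zeta}m_\pm\,\dd z$ over any arc of this circle is $O(\log N)$. Hence, on $\pm\re\zeta\ge2R$, there is a single-valued holomorphic function $I_\pm$ such that
$$
I_\pm'=(\theta_j-1)(f_j^{\pm1})'-c_\pm,\qquad c_\pm=O(\log N),
$$
and $I_\pm=O(\log N)$ on the circle. Horizontal integration gives $|I_\pm|\lesssim\log N+|f_j|^{\pm1}$. For $|x-x_j|\ge\ell/2$ it gives the better bound $|I_\pm|\lesssim|f_j|^{\pm1}/N$. We put
$$
G_j^\pm=f_j^{\pm1}+\chi(\pm\re\zeta-2R)\,I_\pm .
$$
Then $\mathcal E_j^\pm=c_\pm$ for $\pm\re\zeta\ge2R+1$, and $|\mathcal E_j^\pm|\lesssim N\log N\,|e^{\pm\zeta}|$ elsewhere. This proves \eqref{Gest}. We use \eqref{Gends} as the \emph{definition} of $H_{j\pm1}$ on $\ell\le\pm(x-x_j)\le3L$. There, $H_{j\pm1}=f_{j\pm1}(1+O(1/N))$.

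For all the remaining indices we put $H_j=f_j$. These definitions do not conflict, as the elements of $J$ are at least $4$ apart.

Now let $j\notin J$. We define $G_j^\pm$ by the formulas in \eqref{Gends} on the whole wall. The functions $\theta^\pm=(G_j^\pm)'/(H_j^{\pm1})'$ are holomorphic and equal to $1+O(1/N)$ on $S_j(6)$. We put
$$
\theta_j=\theta^-+\chi(N(x-x_j))\,(\theta^+-\theta^-).
$$
Then \eqref{Gest} holds again. Also, $\db\Psi_j=O(N^2t)$, and it is supported in $0\le x-x_j\le1/N$.

\textit{Step 3: the walls.} On $S_j(3)$ we will take $u_j\circ\phi=H_j+Y$, where
\begin{equation}\label{dbar}
\db Y=\Xi:=\frac1{\sigma(H_j)}\,\overline{\Big(\frac{\Psi_j}{H_j'}\Big)}.
\end{equation}
We regard $Y$ and $\Xi$ as vector fields along $u_j^{-1}\circ H_j$. Then \eqref{dbar} has the same form in the charts $v_j$ and $\overline{v_{j-1}}$. Put
$$
\mathcal A_j=v_j\circ u_j^{-1}\circ H_j,\qquad\mathcal B_j=\overline{v_j}\circ u_{j+1}^{-1}\circ H_{j+1}.
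$$
With $H=H_j$, Equations \eqref{charts} and \eqref{match} give, for large and for small $|H|$ respectively, and outside $B_j$,
\begin{equation}\label{expand}
\begin{aligned}
\frac{\Psi_j}{\mathcal A_j'}&=\gamma_{j+1}'t_j\,\theta_jH'-2\kappa b_j^-\theta_j\frac{H'}H+O\Big(\frac{Nt}{|H|}\Big),\\
\frac{\Psi_j}{\mathcal B_{j-1}'}&=\gamma_{j-1}t_{j-1}\,\theta_j\Big(\frac1H\Big)'+2\kappa\overline{b_{j-1}^+}\,\theta_j\frac{H'}H+O(Nt|H|).
\end{aligned}
\end{equation}
Let $\chi_\pm=\chi(\pm\log|H|)$, multiplied by $\chi(|\zeta|-R)$ if $j\in J$. An approximate solution of \eqref{dbar} is
$$
Y^0=\chi_+\Big(\overline{\gamma_{j+1}'t_jG_j^+}+\mu_j(x-x_j)\Big)Z_++\chi_-\Big(\overline{\gamma_{j-1}t_{j-1}G_j^-}+\overline{\mu_{j-1}'}\,(x-x_j)\Big)Z_- .
$$
Here $Z_+$ and $Z_-$ are the coordinate vector fields of the charts $v_j$ and $\overline{v_{j-1}}$. Both are holomorphic on the whole sphere, for the orientation of $u_j$.

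We estimate $\Xi-\db Y^0$ in the metric $h$. The union of $B_j$ and a region $|H|\asymp1$ has area $O(1/N)$, and there $|x-x_j|\lesssim N^{-1}\log N$. So the error there is $O(Nt\log N)+O(t)(|\mathcal E_j^+|+|\mathcal E_j^-|)$, the second term being absent on $B_j$. Where $|H|^{\pm1}$ is large, we use \eqref{expand} and the fact that the charts are normal. The error there is
$$
O\Big(t|\mathcal E_j^\pm|+t\,\Big|\theta_j\frac{H'}H-N\Big|+Nt|H|^{\mp1}\Big).
$$
The function $\theta_jH'/H-N$ is $O(1/|z-p|)$ if $j\in J$, and $O(1)$ otherwise. By \eqref{Gest}, we conclude that
$$
\|\Xi-\db Y^0\|_{L^1(S_j(5))}\lesssim t\log N .
$$
On $\ell\le|x-x_j|\le5\ell$, in the normal charts, each derivative of the error is also $O(t\log N)$. Indeed, the first term is constant there, the second comes from a bounded holomorphic function, and each derivative of the third is $O^*(t\vs)$.

Using the cut-off $\chi(\log|H|)$, we write the error as $k_1\partial_u+k_2u^2\partial_u$, where $u=u_j$ and the smooth functions $k_1$, $k_2$ obey the same bounds. We cut them off outside $S_j(4)$ and convolve with the Cauchy kernel $\frac1{2\pi}\coth\frac z2$. This gives solutions of $\db y_i=k_i$ on $S_j(4)$. They are $O^*(t)$ in $C^2$, and they are $O(t\log N)$ in $C^2$ on $2\ell\le|x-x_j|\le3\ell$. We put
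$$
Y=Y^0+(y_1+c)\,\partial_u+y_2u^2\partial_u,
$$
where the constant $c=O(Nt)$ is chosen so that $c\,\partial_u=\overline{\mu_{j-1}}LZ_-$ at $P_{j-1}$. Then $Y$ solves \eqref{dbar}, and in the chart $u_j$ it is $O(t^{0.9})$ in $C^2(S_j(3))$.

For $U=H+Y$, Equations \eqref{tension} and \eqref{dbar} give
$$
T=\partial\Xi+\Gamma(H)H'\Xi+O(t^{1.7})=\frac1{\sigma(H)}\,\overline{\Big(\frac{\db\Psi_j}{H'}\Big)}+O(t^{1.7}).
$$
If $j\notin J$, it follows that $\int_{S_j(3)}|\tau_0|^2=O(Nt^2)$. If $j\in J$, then $\db\Psi_j=\kappa N^3\nu$ is supported within distance $O(1/N)$ of $a_j$. By \eqref{model}, \eqref{nu} and Lemma \ref{coord},
\begin{equation}\label{wallcost}
\frac12\int_{S_j(3)}\frac{|\tau_0|^2}\rho\le\Big(\Big(1+\frac\eta4\Big)^2+o(1)\Big)\frac{8\pi^2N^2|\kappa|^2}{M_j}.
\end{equation}

\textit{Step 4: the necks.} On the $j$-th neck, consider the harmonic function
$$
V^0=\mathcal A_j+\overline{\mathcal B_j}+\mu_j(x-x_j).
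$$
We express the maps of Step 3 in the chart $v_j$ and use \eqref{Gends}. The terms quadratic in $Y$ are negligible, and $\partial_{u_j}$ has a double zero at $P_j$. On $2\ell\le x-x_j\le3\ell$, the map of the $j$-th wall is therefore $V^0+O(t\log N)$ in $C^2$. On $2\ell\le x_{j+1}-x\le3\ell$, the map of the next wall is
$$
\mathcal A_j+\overline{\mathcal B_j}+\mu_j'(x-x_{j+1})+\mu_jL+O(t\log N).
$$
By \eqref{slopes}, this is $V^0+o(Nt)$ in $C^2$.

We interpolate on these two annuli with fixed cut-off functions, and take $V=v_j\circ\phi=V^0$ between them. This defines a smooth map $\phi$ on the torus. For $x_j+2\ell\le x\le x_{j+1}-2\ell$ we have $\Delta V=o(Nt)$ and $|\Gamma(V)V_zV_{\bar z}|=O^*(\vs^2t)$. So these regions contribute $o(N^2t^2)$ to the bienergy. Since $(1+\eta/4)^2<1+\eta$, Equations \eqref{kappa} and \eqref{wallcost} give \eqref{level} for large $N$.

By construction, (K1) holds with $o(1)$ in place of $\delta$, and (K2) holds with $O(\vs)$ in place of $\vs^{1/2}$. On the middle third of a neck, \eqref{match} gives $\Phi=\kappa N^2(1+o(1))$. By Lemma \ref{basic}, $\mP=\kappa N^2(1+o(1))$, and (K3) follows. Thus $\phi\in\mathcal K_N$.
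\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be a large term of the sequence in Proposition \ref{upper}. By Lemma \ref{basic}, a minimizing sequence for $E_2$ in $\mathcal K_N$ is bounded in $W^{2,2}$. Along a weakly convergent subsequence, the tension fields converge weakly in $L^2$. As $\mathcal K_N$ is weakly sequentially closed, $E_2$ attains its minimum on $\mathcal K_N$ at a map $\phi_N$, and this map satisfies \eqref{level}.

By Proposition \ref{lower}, along a subsequence $\phi_N$ is an interior point of $\mathcal K_N$ and is not harmonic. So it is a local minimizer of $E_2$ in $W^{2,2}(\TT,\Sp)$. By Lemma \ref{basic}, it has degree $d$ and energy $\gtrsim N$, while $E_2(\phi_N)\lesssim N^2t^2\to0$.

It remains to check smoothness. The map $\phi_N$ is continuous, so we can work locally in a chart. The Euler--Lagrange equation has the form
$$
\Delta\big(\rho^{-1}\sigma(U)T\big)=\operatorname{div}F_1+F_0,\qquad|F_1|\lesssim|T||\nabla U|,\quad|F_0|\lesssim|T|\big(|T|+|\nabla U|^2\big),
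$$
where $F_0$ and $F_1$ are smooth functions of $z$, $U$, $\nabla U$ and $T$. Here $T\in L^2$ and $\nabla U\in L^q$ for all $q<\infty$. Hence $T\in W^{1,p}_{\mathrm{loc}}$ for all $p<2$, and then \eqref{tension} gives $U\in W^{2,q}_{\mathrm{loc}}$ for all $q<\infty$. Iterating the elliptic estimates for the two equations, we conclude that $\phi_N$ is smooth.
\end{proof}

\vspace{0.3cm}

Our argument uses the fact that a non-zero holomorphic quadratic differential on the torus has no zeros. This fails in higher genus, which leads to the following question.

\vspace{0.3cm}
\noindent\textbf{\emph{Open Problem.}} For arbitrary metrics, does every homotopy class of maps from a closed oriented surface of genus at least $2$ to $\Sp$ contain a stable proper biharmonic map?

\end{document}
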